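# The correlation hole of the finite temperature spectral form factor is pinned to the mobility edge

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite temperature spectral form factor (SFF) has been proposed, on numerical grounds, as a probe of the many-body mobility edge. We derive the exact relation between the two in a solvable model of $L$ spins with an extensive mobility edge $E_*$, thermodynamically dual to a temperature $T_*$. At every temperature $T>2T_*$, the dip of the SFF occurs at the Heisenberg time of the edge, and its height is set by the levels at the edge. A single SFF curve therefore gives the energy density of the edge with an $O(1/L)$ error and no adjustable threshold. We find the shape of the correlation hole in closed form and prove that it closes at $2T_*$, not at $T_*$. The existing threshold rule consequently misplaces the edge by an extensive amount in this model. We also give conditions under which the pinning holds for an arbitrary Hamiltonian.

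## I. Introduction

A many-body mobility edge (ME) is an energy density that separates localized from extended eigenstates. Exact diagonalization of disordered spin chains points to such an edge [1,2], while rare thermal regions may remove it in large systems [3]. Probes that need no eigenstates are therefore valuable.

Roy, Das and Ghosh [4] proposed the finite temperature SFF for this purpose. They find the temperature $T_{\rm MBL}$ at which the normalized logarithmic depth of the correlation hole equals $1/2$, and take the thermal energy at $T_{\rm MBL}$ as the ME. The rule agrees with two other estimates for short Heisenberg chains. The same diagnostic has since been used to argue against an ME in the $\beta$ ensemble [5]. To our knowledge, no relation between the hole and the ME has been derived, and the choice of threshold has no theoretical basis.

Here we derive such a relation and replace the rule by an asymptotically exact one. We start from the contour formulas of Brézin and Hikami [6]. Kunz and Shapiro [7] used them to obtain the local form factor of the Poisson to unitary crossover, also given by Pandey [8], at infinite temperature and at a fixed ratio of coupling to level spacing. In a many-body spectrum this ratio varies over an exponentially large range, and the dip is exponentially smaller than the plateau. Our technical result is an asymptotic formula with vanishing *relative* error throughout that range. Two known ideas enter its interpretation. The late-time SFF weights levels with twice the inverse temperature [9], and the Thouless and Heisenberg times meet at a localization transition [10].

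Section II defines the model and its temperature scales. Section III states the results for the SFF, and Sec. IV discusses their scope. The proofs are in the appendices.

## II. Model and canonical phase diagram

Consider $L$ spins, with $N=2^L$ Fock states $|j\rangle$ and the Hamiltonian

$$
\hat H=\sum_{j=1}^N a_j|j\rangle\langle j|+\hat V,\qquad \langle |V_{jk}|^2\rangle=v^2,\qquad v=e^{-gL}. \tag{1}
$$

Here $\hat V$ belongs to the Gaussian unitary ensemble. The $a_j$ are independent with probability density $\rho(E)=n(E)/N$, where

$$
n(E)=c_L\,e^{Ls(E/L)} \tag{2}
$$

and $c_L$ is a normalization of order $L^{-1/2}$. The entropy density $s(\epsilon)$ has its maximum at $s(0)=\ln2$ and obeys $s''\le -c<0$ on the real axis. We assume that it is analytic, with bounded $s''$, in a strip around that axis.

This is a Rosenzweig-Porter model [11] with an extensive diagonal. The choice $s=\ln2-\epsilon^2/2$ makes the diagonal the random energy model (REM) [12], with the Gaussian density of states used in Ref. [4]. We take $\frac12\ln2<g<\ln2$, so that

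$$
\eta\equiv Nv^2
$$

is exponentially small and $\hat V$ does not affect the thermodynamics. Energies are extensive, so a fixed $T$ corresponds to $\alpha_T=-1/2$ in the units of Ref. [4]. All limits are $L\to\infty$. The symbols $C$ and $c$ denote positive constants independent of $L$, time and energy.

The thermal energy density $\epsilon(T)$ solves $s'(\epsilon)=1/T$. For $Z(T)=\mathrm{Tr}\,e^{-\hat H/T}$ we write

$$
F(T)=-T\ln\langle Z(T)\rangle,\qquad \psi(T)=\lim \frac{\ln\langle Z(T)\rangle}{L}=s(\epsilon(T))-\frac{\epsilon(T)}{T}.
$$

The freezing temperature $T_c$ is defined by $s(\epsilon(T_c))=0$.

Localization is governed by the ratio of coupling to level spacing, $\nu(E)=2\pi v\,n(E)$. We define the lower ME and its dual temperature by

$$
\nu(E_*)=1,\qquad s(\epsilon_*)=g,\qquad 1/T_*=s'(\epsilon_*), \tag{3}
$$

with $E_*,\epsilon_*<0$. Then $E_*=L\epsilon_*+O(\ln L)$ and $T_*>T_c$. For the REM, $-\epsilon_*=1/T_*=\sqrt{2(\ln 2-g)}$.

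Equation (3) describes an ME of the eigenstates, independently of the SFF. A Fock state with energy near $L\epsilon$ has a long-time return probability tending to $1$ if $s(\epsilon)<g$ and to $0$ if $s(\epsilon)>g$ (Appendix D). This is the many-body form of the Rosenzweig-Porter localization transition [13,14]. Mobility edges in related models appear in Refs. [15,16].

## III. Finite temperature spectral form factor

With $Z(T,it)=\mathrm{Tr}\,e^{-(1/T+it)\hat H}$, the SFF and its plateau are

$$
\mathcal K(t;T)=\frac{\langle|Z(T,it)|^2\rangle}{\langle Z(T)\rangle^2},\qquad 
\overline{\mathcal K}=\frac{\langle Z(T/2)\rangle}{\langle Z(T)\rangle^2}. \tag{4}
$$

Reference [4] averages the ratios instead. For $T>2T_c$, which includes the whole region where the hole is open, the two conventions agree up to a factor $1+o(1)$ (Appendix C).

We consider $L^2\le t\le N$. This window starts after the initial decay and extends beyond the largest Heisenberg time. We call $t_{\rm dip}$ any time at which $\mathcal K$ is minimal in this window.

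**Result 1 (the SFF).** *Uniformly for $L^2\le t\le N$ and for $T$ in compact subsets of $(0,\infty)$,*

$$
\langle|Z(T,it)|^2\rangle=[1+o(1)]\int dE\;n(E)\,e^{-2E/T}\,\frac{\kappa(\lambda,\mu)}{\lambda}, \tag{5}
$$

*where $\lambda=2\pi v^2t\,n(E)$, $\mu=v^2t^2$, and*

$$
\kappa(\lambda,\mu)=\langle\min(P_\lambda,P_\mu)\rangle+\mathrm{Prob}(P_\lambda=P_\mu+1). \tag{6}
$$

*Here $P_\lambda$ and $P_\mu$ are independent Poisson variables with means $\lambda$ and $\mu$.*

The proof is in Appendix A. The function $\kappa/\lambda$ is the local form factor of Refs. [7,8] in probabilistic form.

Equation (5) shows how the hole forms. For $t\ll1/v$, the factor $\kappa/\lambda\approx e^{-\lambda}$ removes the levels with $n(E)\gtrsim1/(2\pi v^2t)$. The boundary of the removed region moves down in energy as time passes. For $t\gg1/v$, the factor $\kappa/\lambda\approx\min[1,t/2\pi n(E)]$ restores these levels, and the boundary moves back up. It turns around at $t\sim1/v$, where it lies at $E_*$ whatever the temperature. The next two results make this precise and are proved in Appendix B.

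**Result 2 (pinning).** *Fix $T>2T_*$ and let $\alpha=2T_*/T$. Uniformly for $\tau=vt$ in compact subsets of $(0,\infty)$,*

$$
\langle|Z(T,it)|^2\rangle=[1+o(1)]\;T_*\,n(E_*)\,e^{-2E_*/T}\,\Phi_\alpha(\tau), \tag{7}
$$

$$
\Phi_\alpha(\tau)=\frac{\Gamma(1-\alpha)}{\tau^{1-\alpha}}\Big[{}_1F_1(1+\alpha;2;-\tau^2)+\frac{\tau^2}{\alpha}\,{}_1F_1(\alpha;2;-\tau^2)\Big]. \tag{8}
$$

*The dip time lies within constant factors of $1/v=2\pi n(E_*)$, the Heisenberg time at the ME. Consequently*

$$
\boxed{\,E_*=F(T)-\frac T2\ln\frac{\mathcal K(t_{\rm dip};T)}{t_{\rm dip}}+O(1)\,} \tag{9}
$$

Equation (9) needs only the free energy and the position and height of the dip at one temperature. It uses no knowledge of $v$ or $s$. Its $O(1)$ error is of the same order as the intrinsic width of the edge, since $\nu(E)$ changes by a factor $e$ over an energy $T_*$.

The shape (8) depends on the model only through $\alpha$. It falls as $\Gamma(1-\alpha)\tau^{-(1-\alpha)}$ at small $\tau$ and rises as $\tau^{1-\alpha}/[\alpha(1-\alpha)]$ at large $\tau$. The ramp is thus sublinear, and its exponent measures $T_*$.

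**Result 3 (closing of the hole).** *Uniformly for $T$ in compact subsets of $(0,\infty)$,*

$$
\frac{\mathcal K(t_{\rm dip};T)}{\overline{\mathcal K}}
=\frac{\int_{-\infty}^{E_*}dE\;n(E)\,e^{-2E/T}}{\int_{-\infty}^{\infty}dE\;n(E)\,e^{-2E/T}}+o(1). \tag{10}
$$

*This ratio tends to $0$ for $T>2T_*$ and to $1$ for $T<2T_*$. If $2/T=1/T_*+x/\sqrt L$, it tends to*

$$
\tfrac12\,\mathrm{erfc}\Big(-x\big/\sqrt{2|s''(\epsilon_*)|}\Big). \tag{11}
$$

The dip-to-plateau ratio is therefore the Gibbs weight of the localized states at temperature $T/2$. It passes through $1/2$ at a temperature that converges to $2T_*$, which gives a second way of locating the edge.

We can now test the rule of Ref. [4]. Up to a sign that cancels on normalization, its depth is $d=\ln\mathcal K(t_{\rm dip})/\ln\overline{\mathcal K}-1$. Results 2 and 3 give $d\to0$ for $2T_c<T\le2T_*$, and

$$
d\to\frac{\psi(T/2)-g+2\epsilon_*/T}{2\psi(T)-\psi(T/2)}>0\qquad (T>2T_*). \tag{12}
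$$

For the REM this equals $(1/T_*-2/T)^2/[2(\ln2-1/T^2)]$.

A fixed positive threshold on $d$ is thus crossed at some $T_{\rm MBL}>2T_*$, so that

$$
\epsilon(T_{\rm MBL})>\epsilon(2T_*)>\epsilon_* . \tag{13}
$$

No choice of threshold recovers the ME. For the REM, the inferred edge lies less than half as far from the band center as the true one.

Finally, the pinning does not rely on solvability. For any ensemble of Hamiltonians with levels $E_n$, define the filtered SFF [17] and its plateau,

$$
\mathcal Y(E,t)=\Big\langle\Big|\sum_n e^{-(E_n-E)^2/2-itE_n}\Big|^2\Big\rangle,\qquad 
\overline{\mathcal Y}(E)=\Big\langle\sum_n e^{-(E_n-E)^2}\Big\rangle .
$$

Smoothing the SFF in time acts as a frequency filter [18]. For a Gaussian window this gives the identity

$$
\mathcal S(t;T)\equiv\int\frac{dt'}{\sqrt\pi}\,e^{-(t'-t)^2}\langle|Z(T,it')|^2\rangle
=\frac{e^{-1/T^2}}{\sqrt\pi}\int dE\;e^{-2E/T}\,\mathcal Y(E,t). \tag{14}
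$$

Indeed, both sides equal $\big\langle\sum_{mn}e^{-(E_m+E_n)/T-it\omega-\omega^2/4}\big\rangle$ with $\omega=E_m-E_n$.

**Result 4 (general systems).** *Suppose that there are an energy $E_*$, a temperature $T_*$ and a window of times such that the following hold uniformly, up to factors $e^{o(L)}$.*

1. *The entropy is concave: $\overline{\mathcal Y}(E)\le\overline{\mathcal Y}(E_*)e^{(E-E_*)/T_*}$ for $E\le E_*$.*
2. *The levels just below $E_*$ have no hole: $\mathcal Y(E,t)\ge\overline{\mathcal Y}(E_*)$ for $E_*-1\le E\le E_*$ and all $t$ in the window.*
3. *At some time $t_*$ in the window, $\mathcal Y(E,t_*)\le\overline{\mathcal Y}(\min(E,E_*))$ for all $E$.*

*Then, for each $T>2T_*$,*

$$
\ln\min_t\mathcal S(t;T)=\ln\overline{\mathcal Y}(E_*)-2E_*/T+o(L). \tag{15}
$$

For the lower bound, restrict the integral in Eq. (14) to $[E_*-1,E_*]$ and use condition 2. For the upper bound, set $t=t_*$. By conditions 1 and 3, the integrand is then bounded by $e^{o(L)}\overline{\mathcal Y}(E_*)e^{-2E_*/T}$ times a function decaying exponentially on both sides of $E_*$. This proves Eq. (15).

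Two temperatures therefore determine $E_*/L$ through the slope of Eq. (15) in $1/T$. Condition 3 is what a random-matrix ramp gives at the Heisenberg time of the edge, provided that the extended levels have reached their ramp by then.

## IV. Discussion

We have shown that the finite temperature SFF determines the ME of the model (1) exactly in the thermodynamic limit. Above $2T_*$ the dip is controlled by the levels at the edge, although the thermal energy lies an extensive distance away. Equations (9) and (11) replace the threshold rule by two asymptotically exact prescriptions. The sublinear ramp provides an independent check of $T_*$.

Results 1–3 hold for every entropy function allowed in Sec. II, but they concern a model with unitary symmetry and couplings between all Fock states. Result 4 applies to a local system such as the Heisenberg chain only if its three conditions hold. We have not established them for that chain, and we do not decide whether it has an ME. Equation (13) does not contradict the finite-size agreement reported in Ref. [4], but it shows that the rule is not valid for a generic system. The dip time $e^{gL}$ is exponentially shorter than the Heisenberg time at the band center. It is still exponentially long, so the method avoids diagonalization without being efficient.

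## Appendix A: Ensemble-averaged form factor

We write $\beta=1/T$ and

$$
z_{1,2}=-\beta\pm it,\qquad w_i=v^2z_i,\qquad w=v^2t,\qquad b=\beta/t .
$$

In the time window, $w\le\eta$ and $b\to0$. We also use $Nw=\eta t$ and $Nw^2=\eta\mu$.

**Step 1: contour formulas.** Write $|Z(T,it)|^2=Z(T/2)+X$, where $X=\sum_{m\ne n}e^{z_1E_m+z_2E_n}$. At fixed $a_j$, the averages over $\hat V$ are [6,7]

$$
\langle\mathrm{Tr}\,e^{z\hat H}\rangle_V=\frac{e^{v^2z^2/2}}{v^2z}\oint\frac{du}{2\pi i}\,e^{zu}\prod_j\Big(1+\frac{v^2z}{u-a_j}\Big), \tag{A1}
$$

$$
\langle X\rangle_V=e^{v^2\beta^2-\mu}\oint\!\!\oint\frac{du_1du_2}{(2\pi i)^2}\,e^{z_1u_1+z_2u_2}\,Q(y)\prod_j\prod_{i=1,2}\Big(1+\frac{w_i}{u_i-a_j}\Big), \tag{A2}
$$

with

$$
y=u_1-u_2,\qquad Q(y)=\frac1{w_1w_2}+\frac1{(y+w_1)(y-w_2)} .
$$

The contours are rectangles around the $a_j$ of half-height $h<w/2$, so they avoid the poles of $Q$ at $\mathrm{Im}\,y=-w$. These formulas are the residue forms of the Gaussian identity (2.10) of Ref. [7], which holds for complex exponents.

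To average over the unbounded $a_j$, insert $e^{-\gamma u^2}$ for each integration variable. On rectangles of half-length $\max|a_j|+1$, the integrals are bounded uniformly in $\gamma\le1$ by an $L$-dependent constant times $(1+\max|a_j|)^2e^{2\beta\max|a_j|}$. This bound is integrable, so the limit $\gamma\to0$ commutes with the average.

For $\gamma>0$ the rectangles open into the lines $\mathrm{Im}\,u=\pm h$. The average replaces the product in Eq. (A2) by $f^N$, where

$$
f=1+w_1\Big(1-\frac{w_2}{y}\Big)G(u_1)+w_2\Big(1+\frac{w_1}{y}\Big)G(u_2),\qquad G(u)=\int\frac{\rho(a)\,da}{u-a}. \tag{A3}
$$

The assumptions on $s$ give $|\rho(x+ix')|\le C\rho(x)$ for $|x'|\le3$. Moving the $a$ contour shows that the upper and lower branches $G_\pm$ continue to $|\mathrm{Im}\,u|\le2$. There they and their derivatives are bounded, and $G_--G_+=2\pi i\rho$.

For real $z$, let $U_\pm(u)=e^{zu+v^2z^2/2}[1+v^2zG_\pm(u)]^N$. Equation (A1) gives

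$$
\langle\mathrm{Tr}\,e^{z\hat H}\rangle=\int dx\,D(x),\qquad D(x)=\frac{U_-(x)-U_+(x)}{2\pi i\,v^2z}=[1+O(\eta)]\,n(x)\,e^{zx}. \tag{A4}
$$

From now on, $U_\pm$ and $D$ are taken at $z=-2\beta$.

**Step 2: shifting the contours.** Equation (A2) consists of four terms, one for each pair of branches. In each, move $u_1$ to $\mathrm{Im}\,u_1=1$ and $u_2$ to $\mathrm{Im}\,u_2=-1$. This raises $\mathrm{Im}\,y$, so the poles of $Q$ are never crossed. For equal branches, $f$ is regular at $y=0$. Only the term containing $G_-(u_1)$ and $G_+(u_2)$ crosses a singularity, at $y=0$.

On the new lines the four terms form a second difference of $f^N$, with increments of size at most $Cw\rho(\mathrm{Re}\,u_i)$. This difference is bounded by $Cw^2n(\mathrm{Re}\,u_1)\,n(\mathrm{Re}\,u_2)\,e^{C\eta t}$. Since $|Q|\le C/w^2$ and the exponential supplies a factor $e^{-2t}$, the four terms together are $O(e^{-t+CL})$.

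In the residue, put $u_{1,2}=x\pm y/2$ and $y=-iw\zeta$. We obtain

$$
\langle|Z(T,it)|^2\rangle=\int dx\,\frac{e^{-2\beta x}}{2\pi w}\,\tilde\kappa(x)+O(e^{-t+CL}),\qquad \tilde\kappa=2\pi w\,e^{2\beta x}D+J_< . \tag{A5}
$$

Here $J_<$ is the value for $r<1$ of

$$
J=\oint_{|\zeta|=r}\frac{d\zeta}{2\pi i}\,q(\zeta)\,e^{v^2\beta^2+\mu(\zeta-1)}f^N,\qquad q(\zeta)=\frac1{1+b^2}-\frac1{(1-\zeta)^2+b^2}.
$$

In these variables,

$$
f-1=iw\Delta\Big(1-\frac{1+b^2}{\zeta}\Big)-wb\,[G_-(u_1)+G_+(u_2)], \tag{A6}
$$

where $\Delta=G_-(u_1)-G_+(u_2)=2\pi i\rho(x)+O(w|\zeta|)$.

If $\lambda=2\pi w\,n(x)\le1/4$, choose $r=\lambda$. Then $N|f-1|\le C(1+\eta\mu)$ and $|q|\le C\lambda$, so

$$
|J_<|\le C\lambda^2e^{-\mu/2}. \tag{A7}
$$

This bound also holds with the regulator, up to a constant. It justifies the limit $\gamma\to0$ taken in Eq. (A5).

**Step 3: cancellation of the plateau.** Let $J_>$ be the same integral on a circle that also encloses the poles $\zeta=1\pm ib$. These are the points $y=-w_1$ and $y=w_2$. By Eq. (A3), $f$ equals $1+(w_1+w_2)G_-(u_1)$ at the first and $1+(w_1+w_2)G_+(u_2)$ at the second. Their residues give

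$$
\frac{e^{-2\beta x}}{2\pi w}(J_>-J_<)=\frac{U_-(x-w_1/2)-U_+(x-w_2/2)}{2\pi i\,(w_1+w_2)} .
$$

Within a distance $w$ of $x$ we have $U_\pm'=-2\beta e^{-2\beta x}[1+O(\eta)]$. Subtracting the last expression from $D(x)$ therefore leaves $e^{-2\beta x}(t/2\pi)[1+O(\eta)]$. This yields two representations,

$$
\tilde\kappa=\lambda[1+O(\eta)]+J_<=\mu[1+O(\eta)]+J_> . \tag{A8}
$$

The second contains no error proportional to $\lambda$. This is what allows us to resolve a dip that is exponentially below the plateau.

**Step 4: comparison with $\kappa$.** On the annulus $1/4\le|\zeta|\le4$, Eq. (A6) shows that the integrand of $J$ is $q\,e^{\Psi}$, with

$$
\Psi=\mu(\zeta-1)+\lambda(1/\zeta-1)+\mathcal E(\zeta),\qquad|\mathcal E|\le C\eta(1+\mu),\qquad \mathcal E(1)=O(\eta). \tag{A9}
$$

The function $\mathcal E$ is analytic. It is real for real $\zeta$, because then $u_2=\bar u_1$.

Let $J^0$ denote the integrals with $b=0$ and $\mathcal E=0$. In that case $e^\Psi=\langle\zeta^{P_\mu-P_\lambda}\rangle$ and $q=-\sum_{j\ge1}(j+1)\zeta^j$ for $|\zeta|<1$. Hence

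$$
J^0_<=-\sum_{j\ge2}j\,\mathrm{Prob}(P_\lambda-P_\mu=j),\qquad \kappa=\lambda+J^0_<=\mu+J^0_> .
$$

Equation (A7) holds for $J^0_<$ as well. From Eq. (6), using the event $P_\lambda=1$ for the lower bound,

$$
\lambda e^{-\lambda}\le\kappa\le\min(\lambda,1+\mu). \tag{A10}
$$

By passing to subsequences, it suffices to treat bounded $\mu$ and $\mu\to\infty$.

*Bounded $\mu$.* Put $\theta=\eta+b^2$. For $\lambda\le1/4$, the circle $r=1/2$ gives $|J_<-J_<^0|\le C\theta$. Combining this with Eq. (A7) gives $|\tilde\kappa-\kappa|\le C\lambda\sqrt\theta=o(\kappa)$.

For $\lambda>1/4$, the circle $r=2$ gives $|\tilde\kappa-\kappa|\le C\theta$. If this region is nonempty, let $x_0$ be its left end. The integral of $e^{-2\beta x}|\tilde\kappa-\kappa|$ over the region is at most $C\theta e^{-2\beta x_0}$. Since $|x_0|\le CL$, we have $c\le\lambda\le1/4$ on $[x_0-1,x_0]$. By Eq. (A10), that interval alone contributes at least $ce^{-2\beta x_0}$ to $\int e^{-2\beta x}\kappa\,dx$. The relative error therefore vanishes.

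*Large $\mu$.* We show that, uniformly in $\lambda$,

$$
\tilde\kappa=[1+o(1)]\min(\lambda,\mu),\qquad \kappa=[1+o(1)]\min(\lambda,\mu). \tag{A11}
$$

For $\lambda\le1/4$, use Eq. (A7). For $1/4<\lambda\le\mu/4$, the circle $r=1/2$ gives $|J_<|\le Ce^{-\mu/5}$.

For $\lambda>\mu/4$, set $\mu'=\mu+\mathcal E'(1)=\mu[1+O(\eta)]$. Choose $r=1-\mu^{-1/2}$ if $\lambda\le\mu'$, and $r=1+\mu^{-1/2}$ otherwise. Then

$$
\Psi(r)=(r-1)(\mu'-\lambda/r)+O(1)\le C .
$$

The function $\mathrm{Re}\,\mathcal E(re^{i\varphi})$ is even in $\varphi$, with second derivative $O(\eta\mu)$. Hence $\mathrm{Re}\,\Psi(re^{i\varphi})\le C-c\mu\varphi^2$ for $|\varphi|\le\pi$. Since $b\sqrt\mu=\beta v\to0$, the circle lies on the intended side of the poles, and $|q|\le C\mu$ on it. Thus $|J|\le C\sqrt\mu$, and Eq. (A8) gives the first part of Eq. (A11). The same estimates with $b=0$ and $\mathcal E=0$ give the second.

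In both cases we may replace $\tilde\kappa$ by $\kappa$ in Eq. (A5). The resulting integral is at least $e^{-CL}$ by Eq. (A10), so the remainder is negligible for $t\ge L^2$. This proves Result 1.

## Appendix B: Correlation hole

**Proof of Result 2.** We have $\lambda=\tau\nu(E)$ and $\mu=\tau^2$. At fixed $E-E_*$, the ratio $\nu(E)$ converges to $e^{(E-E_*)/T_*}$.

For $E<E_*$, concavity gives $\nu(E)\le e^{s'(E_*/L)(E-E_*)}$, and $s'(E_*/L)\to1/T_*>2/T$. We use $\kappa\le\lambda$ in this region and $\kappa\le1+\mu$ for $E>E_*$. Dominated convergence in Eq. (5) then yields Eq. (7), with

$$
\Phi_\alpha(\tau)=\tau^{\alpha-1}\int_0^\infty d\lambda\;\lambda^{-\alpha-1}\kappa(\lambda,\tau^2).
$$

To evaluate the integral, condition on $P_\mu=m$ and write $\min(P_\lambda,m)=\sum_{j=1}^m\mathbf 1(P_\lambda\ge j)$. The conditional integral equals

$$
\sum_{j=1}^m\frac{\Gamma(j-\alpha)}{\alpha\,\Gamma(j)}+\frac{\Gamma(m+1-\alpha)}{(m+1)!}
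=\frac{\Gamma(m+1-\alpha)}{m!}\Big[\frac{m}{\alpha(1-\alpha)}+\frac1{m+1}\Big].
$$

Summing with the weights $e^{-\mu}\mu^m/m!$ and using Kummer's relation $e^{-\mu}{}_1F_1(a;2;\mu)={}_1F_1(2-a;2;-\mu)$ gives Eq. (8).

It remains to exclude a minimum at very small or very large $\tau$. For $\tau\le\tau_0$, Eq. (A10) gives $\kappa/\lambda\ge e^{-\tau_0\nu}$. For $\tau\ge\tau_1$ with $\tau_1$ large, Eq. (A11) gives $\kappa/\lambda\ge\frac12\min(1,\tau_1/\nu)$. In units of the prefactor in Eq. (7), the SFF in these two ranges is asymptotically at least

$$
\Gamma(1-\alpha)\,\tau_0^{\alpha-1}\qquad\text{and}\qquad\frac{\tau_1^{1-\alpha}}{2\alpha(1-\alpha)},
$$

respectively. Both exceed $\Phi_\alpha(1)$ for small $\tau_0$ and large $\tau_1$, so $\tau_0\le vt_{\rm dip}\le\tau_1$. The logarithm of Eq. (7) now gives Eq. (9).

**Proof of Result 3.** First, $\kappa/\lambda\to1$ as $\nu\to0$, uniformly in $t$. If $\lambda\le\sqrt\nu$, this follows from Eq. (A10). Otherwise $\mu>1/\nu$ and $\lambda<\mu$, and it follows from Eq. (A11). The energies $E<E_*-\ln L$ therefore contribute their full weight to Eq. (5) at all times.

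At $t=1/v$, Eq. (A10) gives $\kappa/\lambda\le\min(1,2/\nu)$, which tends to zero for $E_*+\ln L<E<0$.

Under the normalized weight proportional to $n(E)e^{-2E/T}$, the region $E>0$ is exponentially unlikely. The region $|E-E_*|\le\ln L$ has weight $O(\ln L/\sqrt L)$. Together with Eq. (A4), these statements prove Eq. (10).

By Laplace's method, the weight is asymptotically Gaussian, with center $L\epsilon(T/2)$ and variance $L/|s''(\epsilon(T/2))|$. This gives the two limits and Eq. (11).

## Appendix C: Normalization

Let $T>2T_c$ and $\epsilon_d=\min(\epsilon_*,\epsilon(T/2))$, so that $s(\epsilon_d)>0$. Appendix B shows that at all times in the window

$$
\langle|Z(T,it)|^2\rangle\ge e^{L[s(\epsilon_d)-2\beta\epsilon_d]-o(L)} . \tag{C1}
$$

Since $\psi(T)\ge s(\epsilon_d)-\beta\epsilon_d$, we have $-T\psi(T)<\epsilon_d$. The function $s(\epsilon)-2\beta\epsilon$ increases below $\epsilon_d$. We can therefore choose $\epsilon_1<\epsilon_d$ slightly above $-T\psi(T)$ such that

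$$
s(\epsilon_1)+2\psi(T)<s(\epsilon_d)-2\beta\epsilon_d . \tag{C2}
$$

Call a sample good if it meets three conditions:

- $\|\hat V\|\le3\sqrt\eta$.
- All $a_j\ge L\epsilon_1$.
- The sum $\sum_je^{-\beta a_j}\mathbf 1(a_j\ge L\epsilon_1)$ is within a relative error $1/L$ of its mean.

For good samples, $Z(T)=[1+o(1)]\langle Z(T)\rangle$. Because $|Z(T,it)|\le Z(T)$, it suffices to show that the bad samples contribute negligibly to the average of $Z(T)^2+\langle Z(T)\rangle^2$, compared with Eq. (C1).

The first condition fails with probability at most $e^{-cN}$. Each term in the third is at most $e^{-cL}\langle Z(T)\rangle$, so by Bernstein's inequality that condition fails with doubly exponentially small probability. Since $\langle Z(T)^4\rangle\le e^{CL}$, both events are negligible by the Cauchy-Schwarz inequality.

For the second condition, note that $s(\epsilon(T/2))>0$ implies $\psi(T/2)<2\psi(T)$. The second moment of $\sum_je^{-\beta a_j}$ is thus at most $C\langle Z(T)\rangle^2$. A union bound over $j$ limits the remaining contribution to

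$$
C\int_{-\infty}^{L\epsilon_1}dE\;n(E)\big[e^{-2\beta E}+\langle Z(T)\rangle^2\big]=e^{L[s(\epsilon_1)+2\psi(T)]+o(L)},
$$

which is negligible by Eq. (C2). Hence $\langle|Z(T,it)|^2/Z(T)^2\rangle=[1+o(1)]\,\mathcal K(t;T)$. The same argument applies to the plateau, because $Z(T/2)\le Z(T)^2$.

## Appendix D: Return probability of Fock states

This appendix adapts two standard tools, spectral averaging [19] and the Schur complement argument for local laws [20].

Condition on $a_1\in I$, where $I$ is the unit interval centered at $L\epsilon$. The conditional density of $a_1$ is bounded. The long-time return probability of $|1\rangle$ is $\mathcal P=\sum_np_n^2$, where $p_n$ is the weight of $|1\rangle$ in the $n$th eigenstate.

Let $\hat H'$ be the Hamiltonian with $|1\rangle$ removed, and let $E'_m$ be its levels. Its eigenstates couple to $|1\rangle$ with amplitudes $v\xi_m$, where the $\xi_m$ are independent standard complex Gaussians. An eigenstate of $\hat H$ at energy $E$ has weight

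$$
p(E)=\Big[1+v^2\sum_m\frac{|\xi_m|^2}{(E-E'_m)^2}\Big]^{-1}=\frac{dE}{da_1}.
$$

As $a_1$ varies over the real line, the levels sweep the line once. Therefore $\int da_1\sum_np_n\,\phi(E_n)=\int dE\,\phi(E)$ for any $\phi\ge0$.

Let $I^+$ be the unit neighborhood of $I$. The weight of $|1\rangle$ outside $I^+$ is at most $\sum_j|V_{1j}|^2$, whose mean is $\eta$. It follows that

$$
\langle1-\mathcal P\rangle\le C\int_{I^+}\langle1-p(E)\rangle\,dE+\eta,\qquad \langle\mathcal P\rangle\le C\int_{I^+}\langle p(E)\rangle\,dE+\eta . \tag{D1}
$$

**Localization, $s(\epsilon)<g$.** We have $1-p(E)\le\sum_m\min[1,v^2|\xi_m|^2/(E-E'_m)^2]$. After integration over $I^+$, a level within unit distance of $I^+$ contributes at most $4v|\xi_m|$. Any other level contributes at most $3v^2|\xi_m|^2$. By Weyl's inequality, the mean number of nearby levels is at most $Cn(L\epsilon)+Ne^{-cN}$. Hence

$$
\langle1-\mathcal P\rangle\le C[v\,n(L\epsilon)+\eta]\to0 .
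$$

**Delocalization, $s(\epsilon)>g$.** Fix $E\in I^+$ and set

$$
\delta=vL^4,\qquad R=(\hat H'-E-i\delta)^{-1},\qquad \chi=v^2\,\mathrm{Tr}RR^\dagger .
$$

Given $\hat H'$, the sum $v^2\sum_m|\xi_m|^2/[(E-E'_m)^2+\delta^2]$ is a lower bound on $1/p(E)$. It has mean $\chi$ and variance at most $\chi$. By Eq. (D1) and Chebyshev's inequality, it suffices to prove that $\chi>L$ with probability tending to one.

Let $R^{(j)}$ be the resolvent with $|j\rangle$ also removed. Let $\Sigma_j$ be its quadratic form in the $j$th column of $\hat V$, so that $1/R_{jj}=a_j+V_{jj}-E-i\delta-\Sigma_j$. Bernstein's and Chernoff's inequalities, with union bounds, show that the following hold with probability tending to one:

- For all $j$, $|V_{jj}|\le vL^2$ and $|\Sigma_j-v^2\mathrm{Tr}R^{(j)}|\le L^2v^2(\mathrm{Tr}R^{(j)}R^{(j)\dagger})^{1/2}$.
- Every interval of length $2\delta$ centered within unit distance of $E$ contains at least $c\,\delta\,n(E)$ of the $a_j$. Here we use that $\delta\,n(E)$ is exponentially large.

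Suppose that $\chi\le L$ on this event, and put $\sigma=v^2\mathrm{Tr}R$. Then $|\sigma|\le\sqrt{\eta\chi}\le1$ and $\mathrm{Im}\,\sigma=\delta\chi\le\delta L$. Interlacing gives $|v^2\mathrm{Tr}R^{(j)}-\sigma|\le\pi v^2/\delta$. Taking imaginary parts, we get $v^2\mathrm{Tr}R^{(j)}R^{(j)\dagger}\le2L$. Therefore

$$
1/R_{jj}=a_j-E-\mathrm{Re}\,\sigma+O(\delta L).
$$

At least $c\,\delta\,n(E)$ indices then satisfy $|R_{jj}|\ge c/(\delta L)$, so

$$
\chi\ge v^2\sum_j|R_{jj}|^2\ge c\,v\,n(E)/L^6 .
$$

The right side is exponentially large, contradicting $\chi\le L$. Hence $\langle\mathcal P\rangle\to0$.
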